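\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Con}{\mathsf{Con}_T}
\newcommand{\Prv}{\mathsf{Pr}_T}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\Qx}{\mathsf{Q}\vec{x}\,}

\title{The consistency operator without truth predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}. Primary 03F40.}

\begin{document}

\begin{abstract}
Walsh proved that a recursive monotone operator on arithmetical sentences, with values of bounded complexity, is in the limit either trivial or at least as strong as the consistency operator. His proof relies on partial truth predicates. We give a short proof that needs only the provability predicate. We also shorten his proof that recursiveness is necessary, and we show that the bound on complexity is necessary as well.
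\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a sound, effectively axiomatized extension of elementary arithmetic $\EA$. By G\"odel's second incompleteness theorem, every consistent theory $T+\varphi$ is strengthened by adding its consistency statement $\Con(\varphi)$. Smaller steps are possible. Shavrukov and Visser \cite{SV} showed that they can even be taken recursively and in a way that respects provable equivalence. The picture changes if we ask that provable \emph{implication} be respected. Operators with this property are called \emph{monotone}.

The model for results about monotone operators comes from recursion theory. Slaman and Steel \cite{SS} proved that a Borel order-preserving function on the Turing degrees lies, on a cone, either below the identity or above the jump. Montalb\'an and Walsh \cite{MW} found a first analogue for theories: no recursive monotone operator is everywhere strictly between $\varphi$ and $\varphi\wedge\Con(\varphi)$. Walsh \cite{W} then obtained the full dichotomy. In its statement, a \emph{true cone} consists of all sentences that imply, over $T$, some fixed true sentence.

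\begin{theorem}[Walsh]\label{first}
Fix $k\in\mathbb{N}$, and let $\g$ be a recursive monotone operator whose values are all $\Pi_k$. Then there is a true cone $\mathfrak{C}$ for which one of the following holds:
\begin{enumerate}
\item $T+\varphi\vdash\g(\varphi)$ for every $\varphi\in\mathfrak{C}$.
\item $T+\varphi+\g(\varphi)\vdash\Con(\varphi)$ for every $\varphi\in\mathfrak{C}$.
\end{enumerate}
\end{theorem}

The corresponding statement for iterates of $\Con$ is false \cite{W2}. For a survey of the area, see \cite{W3}.

The only earlier proof of Theorem \ref{first} that we know is the one in \cite{W}. It obtains the cone in (2) from a sentence expressing that $\varphi$ is consistent whenever $\g(\varphi)$ is true. That argument is brief, but it presupposes a partial truth predicate $\mathsf{True}_{\Pi_k}$. So one must first arithmetize the evaluation of terms and the satisfaction of bounded formulas, extend satisfaction to $\Pi_k$ formulas, and verify the resulting truth conditions in $\EA$; see \cite{HP} for such constructions.

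In \S2 we prove Theorem \ref{first} without any of this. We keep Walsh's two cases and the shape of his sentence. Our observation is that the sentence need not speak of truth. It can speak of any condition that \emph{provably} follows from $\g(\varphi)$ and that \emph{in fact} implies $\g(\varphi)$. The provability predicate, which already occurs in the statement of the theorem, supplies such a condition: leave the unbounded quantifiers of $\g(\varphi)$ in place and assert that its bounded matrix is provable. One of the two implications is then a Hilbert--Bernays derivability condition, and the other is the soundness of $T$. Placing quantifiers in front of a provability predicate is an old device, familiar from formalizations of the $\omega$-rule \cite{R,FJ}. We claim only its application here.

Most of the work in \cite{W} goes into showing that Theorem \ref{first} fails for operators recursive in $0'$. In \S3 we give a short proof of this too. We write $[\varphi]$ for the class of $\varphi$ under $T$-provable equivalence. A property holds of \emph{arbitrarily strong true sentences} if every true cone contains a true sentence with that property.

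\begin{theorem}[Walsh]\label{second}
Some monotone operator $\g\leq_T 0'$ with $\Pi_1$ values satisfies each of the equations
$$[\varphi\wedge\g(\varphi)]=[\varphi\wedge\Con(\varphi)]\qquad\text{and}\qquad[\varphi\wedge\g(\varphi)]=[\varphi]$$
for arbitrarily strong true sentences $\varphi$.
\end{theorem}

In \cite{W} the bound $k$ is imposed in order to make a truth predicate available. Since we use no truth predicate, one might hope to dispense with the bound. In \S4 we show that this is impossible. We have not seen this result in the literature.

\begin{theorem}\label{third}
Some recursive monotone operator $\g$ satisfies each of the conditions
$$T+\varphi\nvdash\g(\varphi)\qquad\text{and}\qquad T+\varphi+\g(\varphi)\nvdash\Con(\varphi)$$
for arbitrarily strong true sentences $\varphi$.
\end{theorem}

The three proofs are independent of one another.

\section{The main theorem}

Throughout, $T$ is a sound, effectively axiomatized extension of $\EA$ in the language of arithmetic. ``True'' means true in $\mathbb{N}$, and ``consistent'' means consistent with $T$. We identify formulas with their codes. We write $\Prv$ for the standard provability predicate of $T$ and $\Con(\varphi)$ for $\neg\Prv(\neg\varphi)$.

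\begin{definition}
An \emph{operator} is a function $\g$ from sentences to sentences. It is \emph{monotone} if $T\vdash\g(\varphi)\to\g(\psi)$ whenever $T\vdash\varphi\to\psi$. The \emph{cone generated by} a sentence $\theta$ is $\{\varphi: T+\varphi\vdash\theta\}$. It is a \emph{true cone} if $\theta$ is true.
\end{definition}

Fix $k$. Let $\vec{x}=x_1,\dots,x_k$, and let $\Qx$ be the alternating prefix $\forall x_1\exists x_2\cdots$ of length $k$. A $\Pi_k$ sentence has the form $\Qx\delta(\vec{x})$, where the \emph{matrix} $\delta$ is a bounded formula.\footnote{Allowing shorter prefixes or blocks of like quantifiers changes nothing. Dummy quantifiers and pairing put any such sentence into this form, effectively and up to $\EA$-provable equivalence.} Let $\Prv(v;\vec{x})$ be the usual formula saying that $T$ proves the result of substituting the numerals of $\vec{x}$ for the corresponding variables in the formula $v$. In dot notation, $\Prv(\delta;\vec{x})$ is $\Prv(\ulcorner\delta(\dot{x}_1,\dots,\dot{x}_k)\urcorner)$.

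We use two standard facts. The first is that $T$ proves all true $\Sigma_1$ sentences. The second is that, for each bounded formula $\delta(\vec{x})$,
\begin{equation}\label{HB}\tag{$\star$}
T\vdash\forall\vec{x}\,\big(\delta(\vec{x})\to\Prv(\delta;\vec{x})\big).
\end{equation}
This is the bounded case of provable $\Sigma_1$ completeness; for its statement over $\EA$, see \cite{B} or \cite[\S2]{KB}. It is essentially one of the derivability conditions from which Hilbert and Bernays \cite{HB} proved the second incompleteness theorem; see \cite{K}.

\begin{proof}[Proof of Theorem \ref{first}]
The truth value of $\g(\bot)$ tells us which alternative to prove.

\textbf{Case 1:} $\g(\bot)$ is true. For every $\varphi$ we have $T\vdash\bot\to\varphi$, hence $T\vdash\g(\bot)\to\g(\varphi)$. So (1) holds on the cone generated by $\g(\bot)$.

\textbf{Case 2:} $\g(\bot)$ is false. Write $\g(\varphi)=\Qx\delta_\varphi(\vec{x})$, and let $D(u,v)$ be a $\Sigma_1$ formula defining the graph of the recursive function $\varphi\mapsto\delta_\varphi$. Put
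$$B:=\forall u\,\forall v\,\Big(\big(D(u,v)\wedge\Qx\Prv(v;\vec{x})\big)\to\Con(u)\Big).$$

The sentence $B$ is true. Indeed, suppose that $\Qx\Prv(\delta_\varphi;\vec{x})$ is true. Every provable instance of $\delta_\varphi$ is true, so $\Qx\delta_\varphi(\vec{x})$ is true. Then $\g(\varphi)\to\g(\bot)$ is false, and hence unprovable in $T$. By monotonicity, $T\nvdash\varphi\to\bot$.

Moreover, for every $\varphi$,
\begin{align*}
T+\g(\varphi)&\vdash\Qx\Prv(\delta_\varphi;\vec{x})&&\text{by \eqref{HB}, applied under the prefix $\Qx$,}\\
T&\vdash D(\varphi,\delta_\varphi)&&\text{since this is a true $\Sigma_1$ sentence,}\\
T+B+\g(\varphi)&\vdash\Con(\varphi)&&\text{by instantiating $B$.}
\end{align*}
So (2) holds on the cone generated by $B$.
\end{proof}

\begin{remark}
The formula $\Qx\Prv(v;\vec{x})$ is not a truth predicate in $T$. Its Tarski biconditional for the matrix $0=1$ is equivalent to the consistency of $T$, and so is unprovable. This does no harm, because we pass from provability to truth only in the standard model.
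\end{remark}

\section{Recursiveness cannot be dropped}

Walsh's idea for Theorem \ref{second} is to assert the consistency of a coarse approximation to $\varphi$, drawn from a binary tree of sentences. Following \cite{MW}, he builds a special tree with consistency statements inserted between its levels, and he analyzes it by means of iterated consistency. We use his idea with the plain tree of truth assignments. The undecidability of arithmetic then does the rest.

Fix an effective list $\chi_0,\chi_1,\dots$ of all sentences. Say that $\varphi$ \emph{decides} $\chi$ if $T+\varphi$ proves $\chi$ or proves $\neg\chi$. Here and in \S4, an empty conjunction is $\top$, and we use the standard fact that the operator $\Con$ is monotone.

\begin{proof}[Proof of Theorem \ref{second}]
If $\varphi$ is inconsistent, put $\varphi^*:=\bot$. Otherwise, by Rosser's theorem, there is a least $n$ such that $\varphi$ does not decide $\chi_n$. Let $\varphi^*$ be the conjunction, over $i<n$, of whichever of $\chi_i$ and $\neg\chi_i$ is provable in $T+\varphi$. Define
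$$\g(\varphi):=\Con(\varphi^*).$$
This operator has $\Pi_1$ values. It is recursive in $0'$, since $0'$ decides provability in $T$. For monotonicity, suppose that $T\vdash\varphi\to\psi$. Either $\varphi^*$ is $\bot$, or both sentences are consistent and $\varphi^*$ includes all the conjuncts of $\psi^*$. In either case $T\vdash\varphi^*\to\psi^*$, so $T\vdash\g(\varphi)\to\g(\psi)$.

Let $\tau_n$ be the conjunction, over $i<n$, of whichever of $\chi_i$ and $\neg\chi_i$ is true, and let $\sigma_n:=\tau_n\wedge\Con(\tau_n)$. These sentences are true, and any given true cone contains both of them for all large $n$.

Each $\tau_n$ satisfies the first equation of the theorem. Indeed, $T+\tau_n$ proves $\tau_n^*$, and $\tau_n^*$ includes all the conjuncts of $\tau_n$. Hence $[\tau_n^*]=[\tau_n]$ and $[\g(\tau_n)]=[\Con(\tau_n)]$.

If $\sigma_n$ does not decide $\chi_n$, then $\sigma_n^*=\tau_n$. In that case $T+\sigma_n\vdash\g(\sigma_n)$, so $\sigma_n$ satisfies the second equation. It remains to see that this happens for infinitely many $n$. Suppose instead that $\sigma_n$ decides $\chi_n$ for all $n\geq N$. Since $T+\sigma_n$ is sound, we can then compute $\tau_{n+1}$ from $\tau_n$ by searching for a proof of $\chi_n$ or $\neg\chi_n$ in $T+\sigma_n$. Starting from $\tau_N$, this decides arithmetical truth, which is impossible.
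\end{proof}

\section{Bounded complexity cannot be dropped}

Our last operator behaves like the identity under some hypotheses and like $\Con$ under others. We begin by constructing these hypotheses. Let $\theta_0,\theta_1,\dots$ be an effective list of all sentences in which $\theta_{2m}=\theta_{2m+1}$ for every $m$. Define by recursion
$$\alpha_n:=\theta_n\wedge\bigwedge_{i<n}\neg\beta_i,\qquad\qquad\beta_n:=\alpha_n\wedge\neg\Con(\alpha_n).$$
By construction, any two of the sentences $\beta_n$ contradict each other.

\begin{lemma}\label{consistent}
If $\theta_n$ is true, then $\alpha_n$ is true and $\beta_n$ is consistent.
\end{lemma}

\begin{proof}
True sentences are consistent, so every $\beta_i$ is false. Hence $\alpha_n$ is true. By the second incompleteness theorem $T+\alpha_n\nvdash\Con(\alpha_n)$, which means that $\beta_n$ is consistent.
\end{proof}

\begin{lemma}\label{absorb}
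If $i<n$, then $T+\theta_i+\beta_n\vdash\Con(\theta_i)$.
\end{lemma}

\begin{proof}
Reason in $T+\theta_i+\beta_n$. We have $\neg\beta_j$ for all $j\leq i$. The cases $j<i$, together with $\theta_i$, give $\alpha_i$. The case $j=i$ then gives $\Con(\alpha_i)$. Since $\alpha_i$ implies $\theta_i$, we obtain $\Con(\theta_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
For each $N$, the operator
$$\g_N(\varphi):=\Con(\varphi)\vee\Big(\varphi\wedge\bigvee\{\beta_n: n\leq N,\ n\text{ even}\}\Big)$$
is monotone. Define $\g(\varphi):=\g_i(\varphi)$, where $i$ is least such that $\theta_i=\varphi$. Then $\g$ is recursive. By Lemma \ref{absorb}, each disjunct $\varphi\wedge\beta_n$ with $n>i$ is absorbed by $\Con(\varphi)$. Thus, for every $\varphi$,
\begin{equation}\label{stable}\tag{$\dagger$}
[\g(\varphi)]=[\g_N(\varphi)]\quad\text{for all sufficiently large $N$.}
\end{equation}
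A single $N$ serves for any two given sentences, so $\g$ is monotone.

Now let $\theta$ be true, and choose an even $n$ with $\theta=\theta_n=\theta_{n+1}$. By Lemma \ref{consistent}, $\alpha_n$ and $\alpha_{n+1}$ are true members of the cone generated by $\theta$. Using \eqref{stable}, we have
\begin{align*}
T+\beta_{n+1}&\vdash\alpha_{n+1}\wedge\neg\g(\alpha_{n+1}),\\
T+\beta_n&\vdash\alpha_n\wedge\g(\alpha_n)\wedge\neg\Con(\alpha_n).
\end{align*}
The first line holds because $\beta_{n+1}$ refutes $\Con(\alpha_{n+1})$ as well as every $\beta_j$ with $j$ even. The second holds because $n$ is even. Both $\beta_{n+1}$ and $\beta_n$ are consistent, again by Lemma \ref{consistent}. Therefore $T+\alpha_{n+1}\nvdash\g(\alpha_{n+1})$ and $T+\alpha_n+\g(\alpha_n)\nvdash\Con(\alpha_n)$.
\end{proof}

\begin{remark}
Since every $\beta_n$ is false, this $\g(\varphi)$ is true exactly when $\varphi$ is consistent. So the bound in Theorem \ref{first} cannot even be replaced by the assumption that $\{\varphi:\g(\varphi)\text{ is true}\}$ is a $\Pi_1$ set.
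\end{remark}

\begin{thebibliography}{99}

\bibitem{B} L.~D. Beklemishev. Reflection principles and provability algebras in formal arithmetic. \emph{Russian Mathematical Surveys}, 60(2):197--268, 2005.

\bibitem{FJ} D.~Fern\'andez-Duque and J.~J. Joosten. The omega-rule interpretation of transfinite provability logic. arXiv:1302.5393.

\bibitem{HP} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{HB} D.~Hilbert and P.~Bernays. \emph{Grundlagen der Mathematik II}. Springer, 1939.

\bibitem{KB} E.~Kolmakov and L.~D. Beklemishev. Axiomatization of provable $n$-provability. \emph{The Journal of Symbolic Logic}, 84(2), 2019. arXiv:1805.00381.

\bibitem{K} T.~Kurahashi. A note on derivability conditions. arXiv:1902.00895.

\bibitem{MW} A.~Montalb\'an and J.~Walsh. On the inevitability of the consistency operator. \emph{The Journal of Symbolic Logic}, 84(1):205--225, 2019.

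\bibitem{R} J.~B. Rosser. G\"odel theorems for non-constructive logics. \emph{The Journal of Symbolic Logic}, 2(3):129--137, 1937.

\bibitem{SV} V.~Yu. Shavrukov and A.~Visser. Uniform density in Lindenbaum algebras. \emph{Notre Dame Journal of Formal Logic}, 55(4):569--582, 2014.

\bibitem{SS} T.~A. Slaman and J.~R. Steel. Definable functions on degrees. In \emph{Cabal Seminar 81--85}, Lecture Notes in Mathematics 1333, pages 37--55. Springer, 1988.

\bibitem{W} J.~Walsh. A note on the consistency operator. \emph{Proceedings of the American Mathematical Society}, 148, 2020. arXiv:1905.00998.

\bibitem{W2} J.~Walsh. Evitable iterates of the consistency operator. arXiv:2202.01174.

\bibitem{W3} J.~Walsh. On the hierarchy of natural theories. arXiv:2106.05794.

\end{thebibliography}

\end{document}
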